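\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lmm}[Th]{Lemma}
\newtheorem{Hy}[Th]{Hypothesis}
\newtheorem{Defn}[Th]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Time Homogeneous Diffusions with Drift, Killing and a Given Marginal: a Criterion for Existence and the Failure of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drift $b$, a killing field $k$, a law $\mu$ on $\R$ and a time $t>0$ are given. The problem is to find a string for which the corresponding generalised diffusion, started from a point and conditioned on survival, has law $\mu$ at time $t$. It is shown that such a string exists if and only if every solution of $\frac12u''+bu'-ku=0$ is $\mu$-integrable. Under the natural martingale normalisation, the string is unique when $\mu$ is supported on at most five points. Uniqueness fails for six points, and there is no uniform bound on the number of solutions. The failure persists for smooth, bounded, uniformly elliptic coefficients. In particular, call prices for one maturity and all strikes do not determine a time independent local volatility.
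\end{abstract}

\section{Introduction}
\subsection{Results and Method of Proof}

Fix $t>0$, a probability measure $\mu$ on $\R$, and locally integrable functions $b:\R\to\R$ and $k:\R\to\R_+$ with primitives $B$ and $K$. A string $m$, a point $x_0$ and a number $\alpha\in(0,1]$ are sought such that the process $X$ with generator
\begin{equation}\label{gen}
\frac12\frac{\partial^2}{\partial m\,\partial x}+\frac{\partial B}{\partial m}\frac{\partial}{\partial x}-\frac{\partial K}{\partial m}
\end{equation}
satisfies
\begin{equation}\label{prob}
\PP_{x_0}(X_t\in E)=\alpha\mu(E)\qquad\text{for all Borel }E\subset\R.
\end{equation}
The main theorem of Noble~\cite[Theorem 5.4]{N2} gives existence under a hypothesis in four parts. That hypothesis is replaced here by the following one.

\begin{Hy}\label{hy}
Every solution $u$ of $\frac12u''+bu'-ku=0$ on $\R$ satisfies $\int|u|\,d\mu<\infty$.
\end{Hy}

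\noindent Hypothesis~\ref{hy} is shown to be necessary and sufficient for existence (Theorem~\ref{thex}). The larger part of the article concerns uniqueness, among the \emph{proper} solutions of Definition~\ref{defproper}. When $b=k=0$ these are the martingale solutions, with irrelevant parts of the string discarded. For every $b$ and $k$, a law on at most five points has exactly one proper solution, while some law on $4j+2$ points has at least $3^j$ (Theorem~\ref{thatoms}). If $b$ and $k$ are smooth and bounded, then for each $N$ some finite mixture of Gaussian laws is produced by $N$ different smooth diffusion coefficients, each bounded and bounded away from zero (Theorem~\ref{thsmooth}). The non-uniqueness results appear to be new even for $b=k=0$.

\paragraph{Remarks on Hypothesis~\ref{hy}} Set $s(x)=\int_0^x\exp(-2\int_0^yb)\,dy$. The functions $u$ in the hypothesis satisfy
\begin{equation}\label{voc}
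u(x)=u(0)+u'(0)s(x)+2\int_0^x\frac{s(x)-s(y)}{s'(y)}k(y)u(y)\,dy.
\end{equation}
\begin{enumerate}
\item In~\cite{N2}, $b$ and $k$ are set to zero off $\supp\mu$. For these fields, the hypothesis of~\cite{N2} implies Hypothesis~\ref{hy}. Indeed, put $R(x)=\int_0^x\exp(2\int_0^y|b|)\,dy$ for $x\ge0$. Part 3 of that hypothesis gives $\int_0^\infty R\,d\mu<\infty$, and Parts 1 and 4 give $k(x)dx\le\mu(dx)$ for large $x$. Hence $\int_0^\infty k(1+R)\,dx<\infty$. The fraction in~\eqref{voc} is at most $R(x)$, so $u/(1+R)$ is bounded by Gronwall's inequality. The negative half line is treated in the same way.

\item For $k=0$ the criterion is $\int|s|\,d\mu<\infty$. For $b=0$ and constant $k>0$ it is $\int e^{\sqrt{2k}|x|}\mu(dx)<\infty$. In the latter case, \cite{N2} covers no law with support $\R$.

\item The concluding section of~\cite{N2} asks whether a solution exists if, for some string, $\mu$ is invariant for the process conditioned on survival. In general it does not. Take $b(x)=-x$, $k$ constant and $\mu=N(0,\frac12)$, which is invariant in this sense for $m(dx)=dx$. The function with $u(0)=0$ and $u'(0)=1$ satisfies $u(x)\ge s(x)\sim e^{x^2}/(2x)$ as $x\to\infty$, and is not $\mu$-integrable.
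\end{enumerate}

\noindent The argument has four stages.
\begin{enumerate}
\item A Doob transform removes drift and killing together, in a way that does not depend on the string. Existence then reduces to the known driftless case.
\item On a finite state space, the Jacobian of the map from holding intensities to marginals is expressed through a matrix of occupation times. It cannot vanish with three or fewer transient sites. With four, two rarely visited traps make it change sign, and a degree argument gives three solutions.
\item The local degree of a solution is unchanged when sites are added. Multiple solutions therefore persist for all nearby laws.
\item For a nearby Gaussian mixture, every proper solution is shown to have a smooth, bounded, uniformly elliptic coefficient.
\end{enumerate}

\subsection{Background}
For $b=k=0$ and an independent exponential time, Cox, Hobson and Ob\l\'oj~\cite{CHO} (2011) found the string explicitly. Klimmek~\cite{Kl} (2012) parametrised all diffusions with a given law at an exponential time, using $h$-transforms, and Cox and Klimmek~\cite{CK} (2014) studied the minimal one. Dropping the martingale requirement produces families of solutions even in that setting. The non-uniqueness found below is of a different kind, since it occurs among martingales.

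For a deterministic time and $b=k=0$, existence for every law with finite mean was proved independently by Ekstr\"om, Hobson, Janson and Tysk~\cite{EHJT} (2013) and by Noble~\cite{N1} (2013). Drift and killing were added in~\cite{N2} (2015). These are existence theorems, and they leave uniqueness at a deterministic time open. The use of mapping degree in this problem is due to~\cite{EHJT}. Their finite state theorem is used below, and Lemma~\ref{lcomp} adapts their limiting argument. The Doob transform is classical; see~\cite{BS}.

Bouchouev and Isakov~\cite{BI} (1997) formulated the corresponding inverse problem of option pricing, and proved uniqueness when the coefficient is already known on a subinterval. Other uniqueness theorems for parabolic equations with final data, such as those of Isakov~\cite{Is} (1991) and of Lin and Lin~\cite{LL} (2026), use monotone or specially designed boundary inputs. They do not cover a process released from a point.

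\subsection{Motivation}
Call prices for one maturity and all strikes are equivalent to the risk neutral law of the asset at that maturity. Existence means that a time homogeneous model can be fitted to a smile. Uniqueness would mean that the smile then fixes the model. Theorem~\ref{thsmooth} shows that it need not, even with exact data and smooth bounded volatilities.

\section{Strings, Generators and Proper Solutions}\label{secdef}

A \emph{string} is a non-zero Borel measure on $\R$, with infinite values allowed. With $s$ as above, put $\widehat m=m/s'$ and $\kappa(dx)=k(x)dx/s'(x)$. Then~\eqref{gen} is $\frac12\frac{d}{d\widehat m}\frac d{ds}-\frac{d\kappa}{d\widehat m}$, and the process is constructed as follows.

Let $W$ be a Wiener process from $s(x_0)$, with occupation density $L_v^y$ and exit time $\eta$ from $s(\R)$. Set
\[
\Gamma_v=\int L_v^{s(x)}\,\widehat m(dx),\qquad C_v=\int L_v^{s(x)}\,\kappa(dx),\qquad T_r=\inf\{v:\Gamma_v>r\}.
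\]
Let $\mathbf e$ be an independent standard exponential variable. Put $X_r=s^{-1}(W_{T_r})$ if $T_r<\eta$ and $C_{T_r}<\mathbf e$. Otherwise $X_r$ is in a cemetery state, where all functions vanish. As in~\cite{EHJT,N2}, a process started off $\supp m$ moves to $\supp m$ instantaneously, unless it is killed first. If $m(dx)=dx/a(x)$, the generator is $a(\frac12\partial_x^2+b\partial_x-k)$.

The construction uses only $(s,\kappa,\widehat m)$. Except in Theorem~\ref{thsmooth}, $s$ may be any continuous strictly increasing function and $\kappa$ any locally finite measure, the string then being identified with $\widehat m$. This includes the atomic drift and killing in the finite state theorems of~\cite{N2}. Let $\cH$ be the two dimensional space of continuous solutions of $\frac12d(du/ds)=u\,d\kappa$. Hypothesis~\ref{hy} reads $\cH\subset L^1(\mu)$.

\begin{Defn}\label{defproper}
Let $z_-=\inf\supp\mu$ and $z_+=\sup\supp\mu$. A \emph{solution} is a triple $(m,x_0,\alpha)$ with $\alpha>0$ satisfying~\eqref{prob}. It is \emph{proper} if
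\begin{enumerate}
\item $m$ is locally finite on $(z_-,z_+)$, has an infinite atom at each finite $z_\pm$, and has no mass outside $[z_-,z_+]$;
\item for each $u\in\cH$, $(u(X_r))_{0\le r\le t}$ is a martingale with mean $u(x_0)$.
\end{enumerate}
\end{Defn}

\noindent Multiplying $m$ by a constant rescales time, so $t=1$ in all proofs. The case $s(x)=x$, $\kappa=0$ is called \emph{natural scale}. There the string is denoted by $\nu$ and the process by $Y$. The following known facts about natural scale will be used.

\begin{description}
\item[(F1)] Let $\nu$ be locally finite on an open interval $I$, with infinite atoms at its finite ends. On $I\cap\supp\nu$ the process has a symmetric, continuous, strictly positive transition density $p(r,x,y)$ with respect to $\nu$ (\cite[\S4.11]{IM}, \cite{KW,Ku}). In particular, the string of a proper solution is equivalent to $\mu$ on $(z_-,z_+)$.

\item[(F2)] Suppose also that $\supp\nu\supset I$. Then each $\partial_r^jp(r,x,\cdot)$ is continuous, $\frac12\frac d{d\nu}\frac d{dy}\partial_r^jp=\partial_r^{j+1}p$, and $p(r,x,x)$ is non-increasing in $r$. Moreover $\E_xL^y_{T_r}=\int_0^rp(v,x,y)\,dv$. For $x\ne y$, $p(r,x,y)=\E_x[p(r-H,y,y);H<r]$, where $H$ is the time at which $Y$ hits $y$ (\cite[\S4.11]{IM}, \cite[Chapter II]{BS}).

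\item[(F3)] Almost surely, $\Gamma_v<1$ for all $v<T_1$ (\cite[Section 3]{EHJT}).

\item[(F4)] Let $y_0<\dots<y_{n+1}$ and $x_0\in(y_0,y_{n+1})$. Let $\nu$ consist of infinite atoms at $y_0,y_{n+1}$ and atoms $\nu_i$ at $y_i$, $1\le i\le n$. The law of $Y_1$ is continuous in $(\nu_i)\in[0,\infty]^n$. Every law with mean $x_0$ and support exactly $\{y_0,\dots,y_{n+1}\}$ arises from some $(\nu_i)\in(0,\infty)^n$ (\cite[Section 4]{EHJT}).
\end{description}

\section{A Transformation to Remove the Drift and the Killing}

Let $h\in\cH$ satisfy $h(0)=1$ and $\frac{dh}{ds}(0+)=0$. Then $h\circ s^{-1}$ is convex and $h\ge1$. Put $S(x)=\int_0^xh^{-2}ds$. By variation of constants, $\cH$ is spanned by $h$ and $hS$. When $\mu(h):=\int h\,d\mu$ is finite, let $\widetilde\mu$ be the image of $h\mu/\mu(h)$ under $S$. Hypothesis~\ref{hy} says exactly that $\mu(h)<\infty$ and that $\widetilde\mu$ has a finite mean.

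\begin{Lmm}\label{ldoob}
Let $\nu$ be the image of $h^2\widehat m$ under $S$. Let $Y_r=\widetilde W_{\widetilde T_r}$ be the process in natural scale with string $\nu$, started from $S(x_0)$, and let $\widetilde\eta$ be the exit time of $\widetilde W$ from $S(\R)$. For each non-negative path functional $F$,
\begin{equation}\label{doob}
\E\big[h(X_r)F(S(X_v):v\le r)\big]=h(x_0)\,\E\big[F(Y_v:v\le r);\ \widetilde T_r<\widetilde\eta\big].
\end{equation}
Under Hypothesis~\ref{hy}, the map $m\mapsto\nu$ gives a bijection between proper solutions for $\mu$ and proper solutions for $\widetilde\mu$ in natural scale. (If $z_\pm$ is infinite and $S(z_\pm)$ is finite, an infinite atom is added to $\nu$ there.) Every proper solution has
\begin{equation}\label{start}
S(x_0)=\mu(hS)/\mu(h),\qquad\alpha=h(x_0)/\mu(h).
\end{equation}
\end{Lmm}

\paragraph{Proof} Put $Z=s^{-1}(W)$, and stop when $Z$ leaves a bounded open interval containing $x_0$. By the It\^o--Tanaka formula, $u(Z)e^{-C}$ is then a bounded martingale for each $u\in\cH$. Change measure with density $h(Z)e^{-C}/h(x_0)$. Since $hS\in\cH$, the process $S(Z)$ becomes a continuous martingale, hence a time change of a Wiener process $\widetilde W$. By the occupation formula its local time at $S(x)$ is $h(x)^{-2}L^{s(x)}$. The integral of this against $\nu$ is $\Gamma$, so the two clocks agree. This proves~\eqref{doob} on the event that $T_r$ precedes the exit time. Letting the interval increase to $\R$ gives~\eqref{doob}.

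For a proper solution, $\alpha\mu(u)=u(x_0)$ for $u=h$ and $u=hS$, which is~\eqref{start}. Taking $F=1$ in~\eqref{doob} gives $\widetilde T_1<\widetilde\eta$ almost surely. Then~\eqref{doob} shows that $Y$ is a martingale on $[0,1]$ with mean $S(x_0)$, and that $Y_1\sim\widetilde\mu$.

Conversely, let $\nu$ be proper for $\widetilde\mu$. The mean of $\widetilde\mu$ lies in $S(\R)$, so~\eqref{start} defines $x_0$ and $\alpha$. The infinite atoms give $\widetilde T_1\le\widetilde\eta$, and the inequality is strict because $Y_1\in S(\R)$. Now~\eqref{doob} gives~\eqref{prob} and the martingale property of $h(X)$ and $(hS)(X)$. \qed

\section{A Matrix of Occupation Times}\label{secJ}

Consider a chain on $\{0,\dots,n+1\}$ with absorbing ends. Site $i\in\{1,\dots,n\}$ has holding intensity $\lambda_i>0$. The jump from $i$ is to $i+1$ with probability $q_i\in(0,1]$ and to $i-1$ otherwise. Let $A$ be the intensity matrix restricted to $\{1,\dots,n\}$, and let the row vector $p^0\neq0$ be the initial law restricted to these sites. Their masses at time $1$ are
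\[
G_q(\lambda)=p^0e^A .
\]
The process in (F4) is such a chain, with
\begin{equation}\label{grid}
q_i=\frac{y_i-y_{i-1}}{y_{i+1}-y_{i-1}},\qquad\lambda_i=\frac{y_{i+1}-y_{i-1}}{2\nu_i(y_{i+1}-y_i)(y_i-y_{i-1})}.
\end{equation}
Its masses at the two ends are determined by $G_q(\lambda)$, since the total mass is $1$ and the mean is $x_0$. By (F1), every proper solution for a law with support $\{y_0,\dots,y_{n+1}\}$ has this form. A solution, or the corresponding $\lambda$, is called \emph{non-degenerate} if $DG_q(\lambda)$ is invertible.

For any $n\times n$ matrix $A$, define
\begin{equation}\label{J}
J_A(i,j)=\int_0^1(p^0e^{rA})_j\,e^{(1-r)A}(j,i)\,dr=\frac{\partial}{\partial z_j}\big(p^0e^{A+\diag z}\big)_i\Big|_{z=0}.
\end{equation}
For the chain, this is the expected time spent at $j$ during $[0,1]$ on the event that the final site is $i$.

\begin{Lmm}\label{ljac}
$\det DG_q(\lambda)$ is a positive multiple of $(-1)^n\det J_A$.
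\end{Lmm}

\paragraph{Proof} The matrix $\lambda_j\,\partial A/\partial\lambda_j$ has the same $j$th row as $A$ and is otherwise zero. By Duhamel's formula, $\lambda_j\,\partial G_q/\partial\lambda_j=\sum_iJ_A(i,j)A(i,\cdot)$. Thus $\det DG_q=\det A\det J_A/\prod_j\lambda_j$. Absorption is certain, so the eigenvalues of $A$ have negative real parts and $(-1)^n\det A>0$. \qed

\section{Results}

The first two theorems hold for every $(s,\kappa)$ and every $t>0$.

\begin{Th}\label{thex}
The following are equivalent: \emph{(i)} a solution exists; \emph{(ii)} a proper solution exists; \emph{(iii)} Hypothesis~\ref{hy} holds. All proper solutions have the same $x_0$ and $\alpha$, given by~\eqref{start}.
\end{Th}

\begin{Th}\label{thatoms}
\emph{(i)} A law supported on at most five points has exactly one proper solution.

\emph{(ii)} For each $j\ge1$ there is a law supported on $4j+2$ points with at least $3^j$ proper solutions, which are non-degenerate when written in natural scale. In particular, uniqueness fails for six points.
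\end{Th}

\noindent The examples are not exceptional. Let $d_W$ be the Wasserstein distance of order one.

\begin{Th}\label{thstab}
In natural scale, let $\mu^*$ be a finitely supported law with $N$ non-degenerate proper solutions. There is a $\delta>0$ such that every law $\mu$ with $d_W(\mu,\mu^*)<\delta$ has at least $N$ proper solutions.
\end{Th}

\noindent Finally, non-uniqueness is not caused by gaps, atoms or degenerate coefficients.

\begin{Th}\label{thsmooth}
Let $b$ and $k\ge0$ be bounded and $C^\infty$, and let $t>0$ and $N\ge1$. There are a finite mixture $\mu$ of Gaussian laws, a point $x_0$, an $\alpha\in(0,1]$ and distinct functions $a_1,\dots,a_N\in C^\infty(\R)$ with $0<\inf a_i\le\sup a_i<\infty$ such that each of the diffusions with generator
\[
a_i\Big(\frac12\frac{\partial^2}{\partial x^2}+b\frac\partial{\partial x}-k\Big),\qquad i=1,\dots,N,
\]
satisfies~\eqref{prob}.
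\end{Th}

\noindent Take $b=-\frac12$, $k=0$ and $P=e^X$. This gives $N$ different models $dP=\sigma_i(P)P\,dW$, with smooth volatilities bounded above and away from zero. They have the same spot price and the same call prices at maturity $t$ for every strike.

\section{Existence: Proof of Theorem~\ref{thex}}

\begin{Lmm}\label{lcomp}
In natural scale, let $\mu_l$ be finitely supported centred laws with proper solutions $\nu^l$. Suppose that $d_W(\mu_l,\mu)\to0$ and $\mu\ne\delta_0$. Then a subsequence of $(\nu^l)$ converges vaguely on $I=(z_-,z_+)$ to the restriction of a proper solution for $\mu$.
\end{Lmm}

\paragraph{Proof} Use one Wiener process $W$ from $0$ for all the strings. Write $\Gamma^l$ for the clock of $\nu^l$ and $T^l$ for the corresponding $T_1$.

Let $0<c<c'<z_+$, and let $H'$ be the time at which $W$ hits $c'$. If $W_{T^l}>c'$, then
\[
\nu^l([0,c])\min_{0\le y\le c}L^y_{H'}\le\Gamma^l_{H'}\le1 .
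\]
The minimum is almost surely positive by the Ray--Knight theorem, and $\liminf\mu_l((c',\infty))>0$. Hence $\limsup\nu^l([0,c])<\infty$. The same holds to the left of $0$. Pass to a subsequence with vague limit $\nu$ on $I$, and add infinite atoms at the finite ends of $I$.

Let $\Gamma$ and $T=T_1$ belong to $\nu$, with $T=\infty$ if $\nu=0$. Let $H$ be the exit time of $W$ from $I$, so that $T\le H$. For $v<H$, the function $L_v^\cdot$ is continuous with compact support in $I$, so $\Gamma^l_v\to\Gamma_v$. By (F3), $T^l\wedge H\to T$ almost surely. Since $W$ is bounded up to time $T^l$, Tanaka's formula and Fatou's lemma give
\begin{equation}\label{fatou}
\E L^0_T\le\liminf\E L^0_{T^l}=\lim\int|y|\,\mu_l(dy)=\int|y|\,\mu(dy).
\end{equation}
In particular $T<\infty$ almost surely and $\nu\neq0$. Optional stopping at $T^l\wedge H$ gives
\[
\E|W_{T^l}-W_{T^l\wedge H}|\le2\int\big((y-z_+)^++(z_--y)^+\big)\,\mu_l(dy)\longrightarrow0,
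\]
so $W_T\sim\mu$. By~\eqref{fatou}, $\E|W_{T\wedge v}|=\E L^0_{T\wedge v}\le\E|W_T|$. Scheff\'e's lemma now gives $W_{T\wedge v}\to W_T$ in $L^1$. Thus $W$ stopped at $T$ is uniformly integrable, and $Y$ is a centred martingale on $[0,1]$. \qed

\paragraph{Proof of Theorem~\ref{thex}} Assume (iii). By Lemma~\ref{ldoob} and a translation, it suffices to treat a centred law in natural scale. For $\delta_0$, take an infinite atom at $0$. Any other centred law is a $d_W$-limit of finitely supported centred laws. These have proper solutions by (F4), and Lemma~\ref{lcomp} gives (ii). Clearly (ii) implies (i).

Assume (i). By~\eqref{doob}, $\alpha\mu(h)\le h(x_0)$ and $\alpha\mu(h|S|)\le h(x_0)\E|Y_1|$. It remains to see that $\E|Y_1|<\infty$ for every string $\nu$ in natural scale. Take $z\in\supp\nu$. After $W$ hits $z$, the increments of $\Gamma$ over successive units of local time at $z$ are independent, identically distributed and strictly positive. Renewal functions are finite, so $\E L^z_{T_1}<\infty$. Tanaka's formula and Fatou's lemma give $\E|Y_1-z|\le|W_0-z|+\E L^z_{T_1}<\infty$. This proves (iii). The last assertion is part of Lemma~\ref{ldoob}. \qed

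\section{Finite State Space: Proof of Theorem~\ref{thatoms}}

\subsection{At most five points}

\begin{Lmm}\label{lthree}
If $n\le3$ and $q\in(0,1)^n$, then $J_A$ is invertible for every $\lambda$ and $p^0$.
\end{Lmm}

\paragraph{Proof} Suppose $J_Af=0$. For $r>0$ let $p(r)=p^0e^{rA}$, which has positive entries. Let $w_i(r)$ be the expected integral of $f$ along the path up to time $r$, given that the chain is at $i$ at time $r$. Then $w(0+)=0$, and $w(1)=0$ by assumption. The row vector $(p_iw_i)$ solves the forward equation with source $(p_if_i)$. Hence
\[
w_i'=f_i+\sum_{j=i\pm1}c_{ij}(w_j-w_i),\qquad c_{ij}=p_jA(j,i)/p_i>0 .
\]
Terms with an index out of range are omitted. With $d_i=w_{i+1}-w_i$ and $g_i=f_{i+1}-f_i$,
\begin{equation}\label{dsys}
d_i'=g_i-(c_{i,i+1}+c_{i+1,i})d_i+c_{i+1,i+2}\,d_{i+1}+c_{i,i-1}\,d_{i-1}.
\end{equation}
Here $d(0+)=d(1)=0$, and so $d'(1)=g$. Up to a change of sign of $f$, there are two cases.

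Suppose that all $g_i\ge0$. The matrix of the system~\eqref{dsys} has non-negative off-diagonal entries and non-positive column sums. Therefore $\sum_i\max(-d_i,0)$ is non-increasing, and $d\ge0$ on $(0,1]$. It follows that $g=d'(1)\le0$. So $f$ is constant, and $f=w(1)=0$.

Otherwise $n=3$ and $g_1>0>g_2$. Then $d_1<0<d_2$ just before time $1$. While these inequalities hold, \eqref{dsys} gives $d_1'>0>d_2'$. Going backwards in time, $d_1$ and $d_2$ therefore keep moving away from zero. This contradicts $d(0+)=0$. \qed

\paragraph{Proof of Theorem~\ref{thatoms}(i)} By Lemma~\ref{ldoob}, natural scale may be assumed. For one or two points, the string is fixed by Definition~\ref{defproper} and (F1). For $n+2$ points with $1\le n\le3$, consider the map from $(\nu_i)\in(0,\infty)^n$ to the open convex set of laws with the given support and mean. It is a local diffeomorphism by Lemmas~\ref{ljac} and~\ref{lthree}. Preimages of compact sets are compact, by Lemma~\ref{lcomp} and (F1). It is therefore a covering of a convex set by a connected set, and hence a bijection. \qed

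\subsection{A negative Jacobian}

For the rest of this section the chain starts at site $1$, so $p^0=(1,0,\dots,0)$. A \emph{Jacobi matrix} is a real tridiagonal matrix whose entries next to the diagonal are positive. Let $e_n$ be the $n$th unit column vector. The next lemma attaches a trap which is tuned to dominate row $n$ of $J$, but none of the earlier rows.

\begin{Lmm}\label{ltrap}
Let $A$ be a Jacobi matrix of order $n\ge2$, and put
\[
A_D=\begin{pmatrix}A&e_n\\ \epsilon e_n^{\mathsf T}&D\end{pmatrix},\qquad\epsilon=D^{n+5/2}e^{-D}.
\]
After its last column and last two rows are multiplied by suitable positive numbers, $J_{A_D}$ converges as $D\to\infty$ to the matrix with rows
\[
(J_A(i,\cdot),0)\quad(1\le i<n),\qquad(1,\dots,1,2,1),\qquad(1,\dots,1,1,1).
\]
\end{Lmm}

\paragraph{Proof} For $z\in\mathbb C^{n+1}$ with all $|z_j|\le1$, and $D$ large, set
\[
A^z=A+\diag(z_1,\dots,z_n),\quad d=D+z_{n+1},\quad R=(d-A^z)^{-1},\quad E=e^{A_D+\diag z}.
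\]
All estimates are uniform in $z$ and in $r\in[0,1]$. Let $M$ be $A_D+\diag z$ with $\epsilon$ replaced by $0$. It is block triangular. The upper left block of $e^{rM}$ is $e^{rA^z}$, the norm of $e^{rM}$ is at most $Ce^{rD}$, and
\[
e^{rM}(1,n+1)=\int_0^re^{vA^z}(1,n)\,e^{(r-v)d}\,dv=e^{rd}R(1,n)+O(1).
\]
In the Duhamel expansion of $E$ in powers of $\epsilon$, the term of order $l$ has norm at most $C^{l+1}\epsilon^le^D/l!$. For $i\le n$, the first order term of $E(1,i)$ is
\[
\epsilon\int_0^1e^{rM}(1,n+1)\,e^{(1-r)A^z}(n,i)\,dr=\epsilon e^dR(1,n)R(n,i)+O(\epsilon).
\]
Since $\epsilon+\epsilon^2e^D=O(e^{-D/2})$, it follows that
\begin{align*}
E(1,i)&=e^{A^z}(1,i)+\epsilon e^dR(1,n)R(n,i)+O(e^{-D/2})\qquad(i\le n),\\
E(1,n+1)&=e^dR(1,n)+O(D^{n+5/2}).
\end{align*}
The errors are holomorphic in $z$. By Cauchy's estimate, their derivatives at $z=0$ satisfy the same bounds.

At $z=0$ the Neumann series gives $R(i,i')=\gamma_{ii'}D^{-|i-i'|-1}(1+O(D^{-1}))$. Here $\gamma_{ii'}>0$ is the product of the entries of $A$ along the direct path from $i$ to $i'$, and $\gamma_{ii}=1$. For $j\le n$, $\partial_{z_j}R(i,i')=R(i,j)R(j,i')$. Thus $D\,\partial_{z_j}\log R(i,i')$ tends to $1$ if $j$ lies between $i$ and $i'$, ends included, and to $0$ otherwise. Also $\partial_{z_{n+1}}R=-R^2$, so $\partial_{z_{n+1}}\log R(i,i')=O(D^{-1})$.

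Apply~\eqref{J} and divide the last column of $J_{A_D}$ by $D$. Row $i\le n$ becomes
\[
(J_A(i,\cdot),0)+\omega_i\Big[\big((1+\mathbf 1_{j\ge i})_{j\le n},\,1\big)+o(1)\Big]+o(1),
\]
where
\[
\omega_i=D^{-1}\epsilon e^DR(1,n)R(n,i)\sim\gamma_{1n}\gamma_{ni}D^{1/2-(n-i)}.
\]
So $\omega_i\to0$ for $i<n$, while $\omega_n\to\infty$. Row $n+1$ becomes $D^{-1}e^DR(1,n)[(1,\dots,1)+o(1)]$. Dividing the last two rows by $\omega_n$ and $D^{-1}e^DR(1,n)$ gives the result. \qed

\begin{Lmm}\label{lneg}
There is a Jacobi matrix $A^*$ of order $4$ with $\det J_{A^*}<0$.
\end{Lmm}

\paragraph{Proof} Let $A^{(2)}=c\left(\begin{smallmatrix}-3&3\\1&-1\end{smallmatrix}\right)$, which has stationary law $(\frac14,\frac34)$. As $c\to\infty$, the first row of $J_{A^{(2)}}$ tends to $(\frac1{16},\frac3{16})$. Fix $c$ so that this row, $(\rho_1,\rho_2)$, has $\rho_2>2\rho_1$. Lemma~\ref{ltrap} applied to $A^{(2)}$ gives the limit
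\[
\begin{pmatrix}\rho_1&\rho_2&0\\1&2&1\\1&1&1\end{pmatrix},
\]
whose leading $2\times2$ minor is $2\rho_1-\rho_2<0$. Hence there is a Jacobi matrix $A^{(3)}$ of order $3$ such that the leading $2\times2$ minor of $J_{A^{(3)}}$ is negative.

Now apply Lemma~\ref{ltrap} to $A^{(3)}$. The last two rows of the limit differ by $(0,0,1,0)$, and the first two rows end in $0$. The determinant of the limit is therefore this negative minor. Take $A^*=A^{(3)}_D$ with $D$ large. \qed

\subsection{Counting solutions}

\begin{Lmm}\label{lblock}
For each $\delta>0$ there are $q\in\{1\}\times(0,1)^3$ and a vector with three non-degenerate preimages under $G_q$, for each of which the absorption time $\tau$ has $\E\tau<\delta$.
\end{Lmm}

\paragraph{Proof} First the degree of $G_q$ is determined for $q\in\{1\}\times(0,1]^3$. Construct the chain from its jump chain and independent standard exponential variables, which are divided by the intensities to give the holding times. This makes sense for $\lambda\in[0,\infty]^4$. For each such $\lambda$, almost surely no jump occurs at time $1$, so the position at time $1$ is almost surely constant near $\lambda$. The jump chain is almost surely finite, and its law is continuous in $q$ in total variation. Thus $G_q(\lambda)$ is jointly continuous in $q$ and $\lambda\in[0,\infty]^4$.

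The interior of the cube is mapped into $\Delta=\{p:p_i>0,\ \sum p_i<1\}$. If $\lambda_i=\infty$, the $i$th mass vanishes. If $\lambda_i=0$, absorption is impossible and the masses sum to $1$. So the boundary is mapped into $\partial\Delta$, and the Brouwer degree of $G_q$ at $p\in\Delta$ depends on neither $p$ nor $q$. For $q=(1,1,1,1)$, $J_A$ is triangular with positive diagonal. Then $\det DG_q>0$ everywhere by Lemma~\ref{ljac}. Hence the degree is at least $1$.

Next $A^*$ is turned into an intensity matrix. For large $\Lambda$, the vector $g=(\Lambda-A^*)^{-1}e_4$ is positive. Put
\[
A=(\diag g)^{-1}(A^*-\Lambda)\diag g .
\]
This is a Jacobi matrix with row sums $(0,0,0,-1/g_4)$. It is therefore the matrix of a chain with $q\in\{1\}\times(0,1)^3$ and some intensities $\lambda^*$. Since $J_A(i,j)=e^{-\Lambda}J_{A^*}(i,j)g_i/g_1$, Lemma~\ref{ljac} gives $\det DG_q(\lambda^*)<0$. The entries of $G_q(\lambda^*)$ sum to $e^{-\Lambda}(e^{A^*}g)_1/g_1=O(\Lambda^3e^{-\Lambda})$. Fix $\Lambda$ so that this sum is less than $e^{-4/\delta}$.

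By the inverse function theorem and Sard's theorem, there is a regular value $p$ with $\sum p_i<e^{-4/\delta}$ which has a preimage with negative Jacobian. As the degree is at least $1$, it also has at least two preimages with positive Jacobian.

Let $A$ now be the matrix of any of these preimages. The chain visits every site before absorption. Consequently $\|e^A\|_\infty=\max_i\PP_i(\tau>1)=\PP_1(\tau>1)<e^{-4/\delta}$, so each eigenvalue of $-A$ has real part greater than $4/\delta$. For the same reason $(-A)^{-1}(1,i)=(-A)^{-1}(i,i)$. Hence $\E\tau=\operatorname{tr}(-A)^{-1}<\delta$. \qed

\paragraph{Proof of Theorem~\ref{thatoms}(ii)} It is shown by induction that, for some $q\in(0,1]^{4j}$ with $q_1=1$, some vector $p$ has $3^j$ non-degenerate preimages under $G_q$. For $j=1$ this is Lemma~\ref{lblock}.

Given $(q,p)$, take $(q',p')$ from Lemma~\ref{lblock} and place its four sites in front. Since $q_1=1$, the chain never returns to them. Thus
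\[
G_{(q',q)}(\lambda',\lambda)=\Big(G_{q'}(\lambda'),\ \E\big[p^0e^{(1-\tau)A};\,\tau<1\big]\Big),
\]
where $\tau$ belongs to $(q',\lambda')$ and $A$ to $(q,\lambda)$. Let $\lambda'$ be one of the three preimages of $p'$. As $\delta\to0$, the second component tends to $G_q(\lambda)$ together with its $\lambda$-derivatives, locally uniformly in $\lambda$. For small $\delta$ it therefore takes the value $p$ at $3^j$ points where its $\lambda$-derivative is invertible. The full derivative is block triangular, so $(p',p)$ has $3^{j+1}$ non-degenerate preimages. This completes the induction.

By the implicit function theorem, $q$ may be moved into $(0,1)^{4j}$ while the same vector $p$ keeps $3^j$ non-degenerate preimages. Choose $y_0<\dots<y_{4j+1}$ giving these $q_i$ in~\eqref{grid}. After an affine change they lie in $S(\R)$. The $3^j$ chains, started at $y_1$, are proper solutions in natural scale for one law $\widetilde\mu$. Lemma~\ref{ldoob} transfers them to the law $\mu$ with masses proportional to $\widetilde\mu(\{y_i\})/h(S^{-1}(y_i))$ at the points $S^{-1}(y_i)$. \qed

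\paragraph{Note} At an independent Gamma time with shape $l$ and mean $1$, $e^A$ is replaced by $(I-A/l)^{-l}$. This tends to $e^A$ with its derivatives as $l\to\infty$. So uniqueness also fails at the Gamma times of~\cite[Theorem 5.2]{N2} when the shape is large, although it holds at exponential times.

\section{Proof of Theorem~\ref{thstab}}

By translation, all laws may be taken centred. Let $\cS^*=\{y_0<\dots<y_{n+1}\}$ be the support of $\mu^*$. Choose continuous functions $\varphi_1,\dots,\varphi_n\ge0$, compactly supported in $(y_0,y_{n+1})$, with $\varphi_i(y_j)=\mathbf 1_{i=j}$. Put $\pi(\nu)=(\int\varphi_i\,d\nu)_{i\le n}$.

Around each of the $N$ given solutions choose an open ball whose closure lies in $(0,\infty)^n$ and contains no other solution for $\mu^*$. Take the closures disjoint, and let $V$ be one of the balls. It suffices to find, for every $\mu$ near $\mu^*$, a proper solution with $\pi(\nu)\in\overline V$. By Lemma~\ref{lcomp} there is a $\delta>0$ such that no finitely supported centred law within $\delta$ of $\mu^*$ has a proper solution with $\pi(\nu)\in\partial V$.

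For a finite set $\cS\supset\cS^*$, let $G_\cS$ be the map in (F4) from positive finite interior atoms to centred laws with support $\cS$. Let $\Omega_\cS=\{\nu:\pi(\nu)\in V\}$. Let $\mathcal N_\cS$ be the non-empty convex set of such laws at distance less than $\delta$ from $\mu^*$. By Lemma~\ref{lcomp}, (F1) and the choice of $\delta$, compact subsets of $\mathcal N_\cS$ have compact preimages in $\Omega_\cS$. Therefore
\[
d(\cS)=|\deg(G_\cS,\Omega_\cS,\mu)|
\]
is defined and is independent of $\mu\in\mathcal N_\cS$. Non-degeneracy gives $d(\cS^*)=1$.

\begin{Lmm}\label{ldeg}
If $z\notin\cS$ and $\cS'=\cS\cup\{z\}$, then $d(\cS')=d(\cS)$.
\end{Lmm}

\paragraph{Proof} Write a string on $\cS'$ as $(\nu,\zeta)$, where $\nu$ lists the atoms at the interior sites of $\cS$. If $z$ lies between the ends of $\cS$, let $\zeta$ be the atom at $z$. If $z$ lies beyond an end $e$ of $\cS$, let $\zeta$ be the reciprocal of the atom at $e$. As affine coordinates for centred laws on $\cS'$, use the masses at the interior sites of $\cS$ and the mass at $z$.

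In these coordinates write $G_{\cS'}=(F_1,F_2)$. By (F4), this map extends continuously to $\zeta=0$, and
\begin{equation}\label{face}
F_1(\nu,0)=G_\cS(\nu),\qquad F_2(\nu,0)=0,\qquad F_2(\nu,\zeta)>0\quad(\zeta>0).
\end{equation}
Fix a law in $\mathcal N_\cS$ with coordinates $p$, and let $\Sigma$ be its compact set of preimages in $\Omega_\cS$. Choose an open set $O\supset\Sigma$ with compact closure in $\Omega_\cS$, and $\zeta_0>0$ with $\overline O\times(0,\zeta_0]\subset\Omega_{\cS'}$. For small $\epsilon>0$, $(p,\epsilon)\in\mathcal N_{\cS'}$.

As $\epsilon\to0$, every sequence of preimages of $(p,\epsilon)$ in $\Omega_{\cS'}$ has a subsequence converging to a point of $\Sigma\times\{0\}$. Indeed, Lemma~\ref{lcomp} gives a limiting solution for $p$. It has $\pi\in\overline V$, and hence $\pi\in V$. If $z$ is between the ends, this limit has no atom at $z$ by (F1), so $\zeta\to0$. If $z$ is beyond $e$, the atom at $e$ must tend to infinity. Otherwise (F4) would give a positive limit for the mass at $z$ along a subsequence. So for small $\epsilon$, $d(\cS')$ may be computed on $O\times(0,\zeta_0)$ at the value $(p,\epsilon)$.

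Consider the homotopy
\[
\Phi_\theta(\nu,\zeta)=\big(F_1(\nu,\theta\zeta),\ \theta F_2(\nu,\zeta)+(1-\theta)\zeta\big),\qquad0\le\theta\le1 .
\]
On the face $\zeta=0$ its second coordinate is $0\ne\epsilon$. The rest of the boundary lies in the compact set $(\partial O\times[0,\zeta_0])\cup(\overline O\times\{\zeta_0\})$. There $\Phi_\theta\ne(p,0)$ by~\eqref{face}, and so $\Phi_\theta\ne(p,\epsilon)$ for all $\theta$ when $\epsilon$ is small. Thus $G_{\cS'}=\Phi_1$ has the same degree as $\Phi_0(\nu,\zeta)=(G_\cS(\nu),\zeta)$, which is $\deg(G_\cS,O,p)$. \qed

\medskip
\noindent Hence $d(\cS)=1$ for all finite $\cS\supset\cS^*$. Let $\mu$ be centred with $d_W(\mu,\mu^*)<\delta$. Decreasing $\delta$ if necessary, $\mu$ is not a point mass and $(z_-,z_+)$ contains the supports of the $\varphi_i$. Approximate $\mu$ in $d_W$ by centred laws with finite supports containing $\cS^*$. Since the degree is non-zero, these eventually have proper solutions with $\pi\in V$. Lemma~\ref{lcomp} gives a proper solution for $\mu$ with $\pi\in\overline V$. \qed

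\section{Proof of Theorem~\ref{thsmooth}}

The function $w=h'/h$ has the sign of $x$, vanishes at $0$, and satisfies $w'=2k-2bw-w^2$. The right side is negative when $|w|$ is large, so $w$ is bounded. Hence $\beta=b+w$ is bounded, and $S'(x)=\exp(-2\int_0^x\beta)$. In particular $h$ and $S$ grow at most exponentially.

Take $\mu^*$ from Theorem~\ref{thatoms}(ii) with $3^j\ge N$, and let $\mu=\mu^**N(0,\epsilon)$. Hypothesis~\ref{hy} holds. As $\epsilon\to0$, $\widetilde\mu$ converges weakly to $\widetilde{\mu^*}$ together with its first absolute moment, and hence in $d_W$. By Theorem~\ref{thstab} and Lemma~\ref{ldoob}, $\epsilon>0$ can be fixed so that $\mu$ has $N$ proper solutions. They share $x_0$ and $\alpha$. It remains to show that every proper solution has the form $m(dx)=dx/a(x)$ with $a$ as stated.

Fix one, and let $\nu$ and $Y$ be as in Lemma~\ref{ldoob}. Put $\xi=S^{-1}(Y)$. The law of $\xi_1$ is $h\mu/\mu(h)$. It has a smooth positive density $\rho$, and
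\begin{equation}\label{rho}
(\log\rho)'(x)=-x/\epsilon+O(1).
\end{equation}

\paragraph{Showing that $a$ is smooth} By (F1), $\nu$ has full support in $S(\R)$, and its density there is the density of $\widetilde\mu$ divided by $p(1,S(x_0),\cdot)$. This is continuous and positive. Suppose that $\partial_r^jp(1,S(x_0),\cdot)$ is $C^l$ for every $j$. Then the density of $\nu$ is $C^l$, and (F2) shows that all these functions are $C^{l+2}$. By induction, $a$ is smooth and positive.

The process $\xi$ has generator $a(\frac12\partial_x^2+\beta\partial_x)$ and speed measure $dx/(aS')$. It is the diffusion $Z$ with $dZ=dW+\beta(Z)dv$, run with the clock $\int_0^ra(\xi_v)\,dv$.

\paragraph{Showing that $x^2a(x)$ is almost increasing} Write
\[
p(r,x)=p(r,S(x_0),S(x)),\qquad u(r,x)=\int_0^rp(v,x)\,dv,\qquad\ell(x)=\frac{p(1,x)}{u(1,x)}.
\]
The function $\ell$ is non-decreasing on $(x_0,\infty)$. To see this, put $P(v)=p(1-v,x_0)$ and $U(v)=u(1-v,x_0)$ for $v<1$, and $P=U=0$ on $[1,\infty]$. By (F2), $P$ is non-decreasing and $U$ is non-increasing on $[0,1)$. So the antisymmetric function $\Psi(v,v')=P(v')U(v)-P(v)U(v')$ is non-negative for $v\le v'$.

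Start independent copies of $\xi$ at $x'>x>x_0$, and let $H'$ and $H$ be their hitting times of $x_0$. By symmetry of the density and (F2),
\[
p(1,x')u(1,x)-p(1,x)u(1,x')=\E\,\Psi(H,H').
\]
On the event that the copies meet before $H\wedge H'$, the pair $(H,H')$ is exchangeable by the strong Markov property. This event contributes zero. Off it, $H\le H'$ by continuity of paths. Hence $\ell(x')\ge\ell(x)$.

Now $p(1,x)=a(x)S'(x)\rho(x)$. Since $Y$ is a martingale, (F2) and Tanaka's formula give, for $x>x_0$,
\begin{equation}\label{pot}
u(1,x)=2\int_x^\infty(S(y)-S(x))\rho(y)\,dy\sim\frac{2\epsilon^2S'(x)\rho(x)}{x^2}\qquad(x\to\infty).
\end{equation}
The asymptotic form follows from~\eqref{rho} and the boundedness of $(\log S')'$. Thus $\ell(x)\sim x^2a(x)/(2\epsilon^2)$, and there is an $x_1$ such that
\begin{equation}\label{mono}
x^2a(x)\le2y^2a(y)\qquad(x_1\le x\le y).
\end{equation}

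\paragraph{Showing that $\inf a>0$} Let $y$ be large with $a(y)\le1$. By~\eqref{mono}, $a\le8a(y)$ on $[y/2,y]$. If $\xi_1>y$, then after first reaching $3y/4$ the process $Z$ leaves $(y/2,y)$ within time $8a(y)$. The drift moves it by less than $y/8$ in that time. For a standard Wiener process $W$, therefore,
\[
\PP(\xi_1>y)\le\PP\Big(\sup_{v\le8a(y)}|W_v|\ge y/8\Big)\le2\exp\Big(-\frac{y^2}{1024\,a(y)}\Big).
\]
By~\eqref{rho}, the left side is $\exp(-(1+o(1))y^2/(2\epsilon))$. Hence $\liminf_{y\to\infty}a(y)>0$. The same argument applies at $-\infty$, so $c:=\inf a>0$.

\paragraph{Showing that $\sup a<\infty$} Suppose that $a$ is unbounded at $+\infty$. Fix $M>2$ and let $x\to\infty$ through points with $a(x)\ge2M^4$. By~\eqref{mono}, $a\ge M^2$ on $[x,Mx]$. So $\xi$ reaches $Mx$ by time $1$ if both of the following occur:
\begin{itemize}
\item $Z$ reaches $2x$ within time $c/2$;
\item from there, $Z$ reaches $Mx$ before $x$, within a further time $M^2/2$.
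\end{itemize}
As $\beta$ is bounded, the first event has probability at least $\exp(-(4/c+o(1))x^2)$. For large $x$, the second occurs if the restarted Wiener process stays above $-x/2$ on $[0,M^2/2]$ and ends above $Mx$. By the reflection principle this has probability $\exp(-(1+o(1))x^2)$.

On the other hand, Doob's inequality and~\eqref{pot} give
\[
\PP\Big(\max_{r\le1}\xi_r\ge y\Big)\le\frac{\E(Y_1-S(y-1))^+}{S(y)-S(y-1)}=\exp\Big(-(1+o(1))\frac{y^2}{2\epsilon}\Big).
\]
Taking $y=Mx$ yields $M^2/(2\epsilon)\le4/c+1$, which is false for large $M$. The same argument applies at $-\infty$. Theorem~\ref{thsmooth} is proved. \qed

\section{Conclusion and Further Study}

For given drift and killing, the only obstruction to meeting a marginal is the failure of two functions, $h$ and $hS$, to be integrable. The marginal determines the starting point and the survival probability of a proper solution. In general it does not determine the string, and six is the least number of atoms for which it can fail to do so.

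Two questions are not answered here. The first is whether a single law can have infinitely many proper solutions. The second is to find natural conditions on $\mu$ which restore uniqueness. The examples above use widely separated time scales, and they do not decide whether the Wiener process is the only time homogeneous martingale diffusion from $0$ with law $N(0,1)$ at time $1$.

\end{document}
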